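\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Ms}{\mathscr{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\y}{\mathbf{y}}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exintro}[thmintro]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Confluence of $p$-adic difference equations on Berkovich curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulita's deformation functor equips a differential equation on a
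quasi-smooth Berkovich curve with a semi-linear action of any
compatible group $\Sigma$ of infinitesimal automorphisms. Its
essential image was known for the automorphisms $T\mapsto qT+h$. We
determine the image, and construct the inverse functor, whenever
$\Sigma$ is not a torsion group. We also allow poles at the fixed
points. On a curve with a non constant function, the resulting
equivalence fails for every torsion group. Finally we show that the
difference between de Rham cohomology and $\sigma$-cohomology is
measured exactly by the periodic points of $\sigma$.
\end{abstract}

\maketitle

\section*{Introduction}

Over an ultrametric field, a differential equation and a difference
equation can have exactly the same solutions. Y.~Andr\'e and
L.~Di~Vizio \cite{ADV} established such a correspondence for
$q$-difference equations with Frobenius structure over the Robba ring,
and A.~Pulita \cite{Pul08} did so over affinoids of the line. The
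passage from the differential equation to the difference equation is
called \emph{deformation}, and the way back is called
\emph{confluence}.

The main theorem of \cite{Pul17} constructs the deformation on every
quasi-smooth Berkovich curve, for all infinitesimal automorphisms. The
functor is faithful, and it is full under a non degeneracy condition.
Apart from a statement on quasi-unipotent equations over the Robba
ring, its image is described there only for $T\mapsto qT+h$, on
domains of the affine line avoiding the fixed point. We complete this
theorem in three respects:
\begin{enumerate}
\item we make it an equivalence onto an explicit category, for
arbitrary curves and arbitrary non torsion groups of infinitesimal
automorphisms;
\item we allow the connections to have poles at the fixed points;
\item we compute the effect of deformation on cohomology.
\end{enumerate}
The new feature of a general automorphism is that it can have periodic
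points that are not fixed. These points obstruct confluence.

Let $K$ be a complete ultrametric field of characteristic $0$, let $X$
be a connected quasi-smooth $K$-analytic curve, and let $S$ be a
triangulation of $X$ as in Section~\ref{sec:elementary}. The set $S$
is locally finite, hence finite if $X$ is compact. Let $\Sigma$ be a
group of $S$-infinitesimal automorphisms. For $\sigma\neq 1$ denote by
$Z_\sigma$ the divisor of fixed points of $\sigma$. Fix an effective
divisor $P$ with $P\leq Z_\sigma$ for all $\sigma\neq1$ in $\Sigma$.
The setting of \cite{Pul17} is $P=0$.

A connection with poles bounded by $P$ is \emph{$\Sigma$-compatible}
if, for all $x\in S$, its solutions at a generic point $t_x$ over $x$
converge on an open disc stable by $\Sigma$. For a $\Sigma$-module
$\Ms$, that is, an equivariant vector bundle, we consider two
conditions.
\begin{enumerate}
\item[(C1)] For each $x\in S$ and each finite subset of $\Sigma$, the
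module $\Ms$ has a basis fixed by that subset on some stable open
sub-disc of the generic disc, centered at $t_x$.
\item[(C2)] Each $\sigma\neq 1$ in $\Sigma$ acts as the identity on
the restriction of $\Ms$ to the divisor $Z_\sigma-P$, multiplicities
included.
\end{enumerate}

\begin{thmintro}[cf. Thms.~\ref{thm:main} and \ref{thm:torsion}]
\label{intro:main}
Assume that $\Sigma$ is not a torsion group. Then deformation is an
equivalence
\[
\left\{\begin{array}{c}\Sigma\text{-compatible differential}\\
\text{equations with poles on }P\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\Sigma\text{-modules satisfying}\\
\text{\rm(C1) and (C2)}\end{array}\right\},
\]
and the right hand side is stable under equivariant sub-bundles and
quotient bundles. Conversely, if $X$ carries a function $f$ with
$df\neq 0$, then this equivalence fails for every torsion group
$\Sigma$.
\end{thmintro}

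A finitely generated $\Sigma$ is torsion only if it is finite
(Lemma~\ref{lem:torsion}). Condition (C1) can be read off the matrices
of the equation. Put $\omega=|p|^{1/(p-1)}$ if the residual
characteristic is $p>0$, and $\omega=1$ otherwise.

\begin{thmintro}[cf. Thms.~\ref{thm:newton} and \ref{thm:spectral}]
Let $\Sigma$ be generated by an element $\sigma$ of infinite order,
and let $x\in S$. Identify the generic disc with the open unit disc,
let $z_i$ be the coordinate of $\sigma^i(t_x)$, and let $A_i$ be the
matrix of $\sigma^i$ in a basis of $\Ms$ near $x$. Then {\rm(C1)}
holds at $x$ if and only if
\[
\limsup_n\Bigl|\sum_{i=0}^n
\frac{A_i(t_x)}{\prod_{j\leq n,\,j\neq i}(z_i-z_j)}\Bigr|^{1/n}
<\frac{1}{|z_1-z_0|}.
\]
If $|z_1-z_0|<\omega$, this holds if and only if the spectral radius
of $\sigma-1$ on the fiber of $\Ms$ at $x$ is less than $\omega$.
\end{thmintro}

The periodic rigid points of such a $\sigma$ form a divisor
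$\Per(\sigma)=\sup_nZ_{\sigma^n}$. For an orbit $O$ in the support of
$W=\Per(\sigma)-P$, let $Q_O$ be the cokernel of $\sigma-1$ on the
sections of $\Fs_{|W}$ supported on $O$. It is a finite dimensional
$K$-vector space.

\begin{thmintro}[cf. Thm.~\ref{thm:cohomology}]
For a $\sigma$-compatible equation $\Fs$ with poles on $P$ one has
$H^0_{\rm dR}(\Fs)=H^0_\sigma(\Fs)$ and an exact sequence
\[
0\to H^1_{\rm dR}(\Fs)\to H^1_\sigma(\Fs)\to\prod_OQ_O
\to H^2_{\rm dR}(\Fs)\to H^2_\sigma(\Fs)\to0 .
\]
If $P=0$ and $\Fs\neq0$, the comparison maps are all isomorphisms if
and only if $\sigma$ has no periodic rigid point.
\end{thmintro}

\begin{exintro}
Let $K=\mathbb{Q}_p$, let $X=\{r_1\leq|T|\leq r_2\}$ with
$\omega<r_1<r_2<1$, and let $\sigma(T)=(1+T)^{1+p}-1$, as in the
theory of $(\varphi,\Gamma)$-modules. Since $|\sigma(T)-T|=|T|^p$, the
automorphism $\sigma$ is infinitesimal and has no fixed rigid point.
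Its periodic rigid points are the points $\zeta-1$ of $X$ with
$\zeta\in\mu_{p^\infty}$. The unipotent rank two module attached to
$y(\sigma(T))=y(T)+1$ always satisfies (C1). It is the deformation of
a differential equation on $X$ if and only if $X$ contains none of
these points (cf. Example~\ref{ex:unipotent}).
\end{exintro}

The connection is obtained by dividing the logarithm of $\sigma$ on
$\Ms$ by its logarithm on $\O_X$. The latter is the iterative
logarithm of J.~Lubin \cite{Lub} and J.~Rivera-Letelier \cite{RL}, who
relate its zeros to periodic points. Extracting a connection with
poles from a semi-linear action in this way is familiar from the
theory of $(\varphi,\Gamma)$-modules \cite{Berger}. The proof of
Theorem~\ref{thm:spectral} uses B.~Poonen's interpolation of iterates
\cite{Poo}.

After \cite{Pul17}, the closest work is that of B.~Le~Stum and
A.~Quir\'os \cite{LSQ}. On an affinoid with a suitable coordinate,
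they show that the ring of twisted differential operators of a given
radius is essentially independent of the endomorphism. The Newton
basis of Section~\ref{sec:radius} already appears there. They deduce
an equivalence with difference equations, preserving cohomology, when
$\sigma(T)=qT+h$. P.~Hou\'edry \cite{Hou} extends this to
$q$-difference equations in several variables. We only consider
curves, but we assume nothing on the shape of $\sigma$.

\section{Notations}

The field $K$ and the number $\omega$ are as above. We shall use that
$|n!|\geq\omega^{n-1}$ for $n\geq1$, that $|n!|^{1/n}\to\omega$, and
that $|n|^{1/n}\to1$. Curves are separated, and our general references
are \cite{Ber} and \cite{Duc}.

\subsection{Radii}\label{sec:radii}
We follow \cite[\S\S1--3]{Pul17}. Let $X$ be a connected quasi-smooth
curve, and $S$ a weak triangulation with skeleton $\Gamma_S$. Fix an
algebraically closed, spherically complete extension $\Omega/K$ with
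$|\Omega|=\mathbb{R}_{\geq0}$, such that each $x\in X$ lifts to an
$\Omega$-rational point $t_x$. The \emph{maximal disc} $D(x,S)$ is the
component of $X_\Omega-\Gamma_{S_\Omega}$ containing $t_x$. For
$x\in\Gamma_S$ it is the \emph{generic disc} $D(x)$, all of whose
points lie over $x$.

An automorphism $\sigma$ of $X$ is \emph{$S$-infinitesimal} if, after
any extension of scalars, it stabilizes each component of the
complement of the skeleton. It then fixes the points of $\Gamma_S$.
Normalize the radius of $D(x,S)$ to be $1$. Then $\R_S(x,\sigma)<1$
denotes the distance from $t_x$ to $\sigma(t_x)$. If $\Fs$ is a vector
bundle with connection, $\R_{S,1}(x,\Fs)$ denotes the radius of the
largest open disc $D(x,\Fs)\subseteq D(x,S)$ centered at $t_x$ on
which $\Fs$ is trivial. Both radii are invariant under extension of
scalars. We use the following two results.

\begin{theorem}[\cite{NPI,NPII}; \cite{Pul17}, \S3.3]
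\label{thm:continuity}
The functions $\R_{S,1}(-,\Fs)$ and $\R_S(-,\sigma)$ are continuous on
$X$.
\end{theorem}

\begin{theorem}[\cite{Pul17}, \S4.3]\label{thm:pulita}
If $\R_S(x,\sigma)<\R_{S,1}(x,\Fs)$ for all $x\in X$, then there is an
isomorphism $\sigma^*\Fs\cong\Fs$ for which the horizontal sections
over each $D(x,\Fs)$ are fixed by $\sigma$.
\end{theorem}

From now on we assume $\Gamma_S\neq\emptyset$.

\begin{remark}
This only leaves out a virtual open disc with $S=\emptyset$. In that
case write $\sigma(T)=a_0+a_1T+\cdots$ on the open unit disc over
$\Omega$. If $|a_1-1|<1$, then $|\sigma(T)-T|<|T|$ for $|T|>|a_0|$. We
can then add to $S$ a point close to the open boundary, without
affecting infinitesimality or compatibility. If $|a_1-1|=1$, then
$|\sigma(T)-T|=|T|$ for $|T|>|a_0|$, and all $\sigma$-compatible
equations are trivial over $\Omega$.
\end{remark}

\subsection{Elementary affinoids}\label{sec:elementary}
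The above notions depend only on $\Gamma_S$. After adding points of
$\Gamma_S$ to $S$, we may and do assume that all components of $X-S$
are relatively compact, and that $\Gamma_S$ is not the closure of a
single edge.

Let $\tau:X\to\Gamma_S$ be the retraction. We call \emph{elementary}
an affinoid domain $U$ obtained from $\tau^{-1}(\Lambda)$, where
$\Lambda$ is a vertex or a closed edge, by removing finitely many
components of $X-\Gamma_S$. Such a $U$ is connected, and it is stable
by all $S$-infinitesimal automorphisms. The finite set $S\cap U$ is a
triangulation of $U$ and contains its Shilov boundary.

A compact connected quasi-smooth curve is affinoid or projective
\cite{Duc}. Hence $X$ has a locally finite G-covering $\mathcal{U}$ by
elementary affinoids. If $\Gamma_S$ has edges, take the inverse images
of the closed edges. If $\Gamma_S$ is a point, take $X$ itself when it
is affinoid, and the complements of two distinct discs of $X-S$ when
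it is projective. Finite intersections of members of $\mathcal{U}$ are
disjoint unions of elementary affinoids.

A non zero section of a vector bundle on a connected quasi-smooth
curve vanishes only at rigid points. So it has no zero on $D(x)$, for
$x\in S$. We refer to this as the \emph{identity principle}.

\subsection{$\Sigma$-modules}
The letter $\Sigma$ denotes a group of $S$-infinitesimal
automorphisms. A \emph{$\Sigma$-module} is a $\Sigma$-equivariant
vector bundle, and a \emph{$\sigma$-module} is a vector bundle $\Ms$
with an isomorphism $\sigma^*\Ms\cong\Ms$. We write
$\sigma f=f\circ\sigma$ for functions. We also write $\sigma$ for the
semi-linear action on the sections of $\Ms$ over a stable domain of
$X$ or $X_\Omega$. Bases are written as column vectors.

For $\sigma\neq1$, the equalizer of $\sigma$ and the identity is an
effective divisor $Z_\sigma$, since $X$ is connected and quasi-smooth.
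On an elementary $U$, its ideal is generated by $(\sigma-1)\O(U)$. We
fix an effective divisor $P$ such that $P\leq Z_\sigma$ for all
$\sigma\neq1$ in $\Sigma$.

\section{Infinitesimal automorphisms of a generic disc}

Fix $x\in S$ and a coordinate $z$ identifying $D(x)$ with the open
unit disc, with $z(t_x)=0$. For $0<R\leq1$ let $D_R=\{|z|<R\}$, and
let $B_R$ be the Banach algebra of bounded analytic functions on
$D_R$, with the sup-norm. We abbreviate
$\rho_x(\sigma)=\R_S(x,\sigma)$.

\begin{lemma}\label{lem:disc}
Let $\sigma\neq1$ be $S$-infinitesimal, and let $\rho=\rho_x(\sigma)$.
\begin{enumerate}
\item One has $|\sigma z-z|=\rho>0$ at every point of $D(x)$. In
particular $D_R$ is stable if and only if $R>\rho$.
\item For $R>\rho$, the operator $\sigma$ is an isometry of $B_R$, and
$\|\sigma-1\|=\rho/R$.
\item If $\sigma$ has infinite order and $R>\rho$, then a function of
$\O(D_R)$ vanishing on the forward orbit of an $\Omega$-point is zero.
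In particular the functions fixed by $\sigma$ are constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $Z_\sigma$ does not contain $x$. So $\sigma z-z$ has no
zero on $D(x)$, and its absolute value is constant. This gives (1).
For (2), use
$\sigma f-f=\sum_{k\geq1}(\sigma z-z)^kf^{(k)}/k!$ and
$\|f^{(k)}/k!\|\leq R^{-k}\|f\|$. The bound is attained at $f=z$.
For (3), by (1) applied to the powers of $\sigma$, the orbit is
infinite and lies in a closed sub-disc of $D_R$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $\sigma$ be an operator on a $K$-Banach space with
$\|\sigma-1\|<1$. Call $N\geq1$ \emph{admissible} if
$\|\sigma^N-1\|<\omega$. Admissible integers exist, and their
multiples are admissible. The operator
\[
\log\sigma:=\frac1N\sum_{k\geq1}\frac{(-1)^{k-1}}{k}(\sigma^N-1)^k
\]
does not depend on the admissible $N$. Moreover
\begin{equation}\label{eq:unit}
\sigma^N-1=u\circ\log\sigma=\log\sigma\circ u,
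\end{equation}
where $u$ is invertible, and $u^{\pm1}$ are limits of polynomials in
$\sigma$.
\end{lemma}
\begin{proof}
In residual characteristic $0$ take $N=1$. Otherwise put
$c=\|\sigma-1\|$. Then $\|\sigma^p-1\|\leq\max(|p|c,c^p)$, so a large
power of $p$ is admissible. Multiples are admissible because
$\|\sigma\|\leq1$. The usual identities for $\exp$ and $\log$ give the
independence of $N$, the bound $\|N\log\sigma\|<\omega$, and
$\sigma^N=\exp(N\log\sigma)$. Take
$u=N\sum_{k\geq0}(N\log\sigma)^k/(k+1)!$. Since
$|(k+1)!|\geq\omega^k$, we have $\|u/N-1\|<1$.
\end{proof}

\begin{lemma}\label{lem:derivation}
Let $\sigma\neq1$ be $S$-infinitesimal, and let $R>\rho_x(\sigma)$.
Then $\log\sigma$ acts on $B_R$ as $a\,d/dz$ for some $a\in B_R$. If
$\rho_x(\sigma)<\omega$, then $\sigma$ has infinite order.
\end{lemma}
\begin{proof}
Put $\xi=\log\sigma$. For $f,g\in B_R$, the series
$e^{sN\xi}(fg)-e^{sN\xi}(f)\,e^{sN\xi}(g)$ converges for $|s|\leq1$
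and vanishes for $s\in\mathbb{N}$. So it is zero, and its linear term
shows that $\xi$ is an $\Omega$-linear derivation. For $|b|<R$ we can
write $f=f(b)+f'(b)(z-b)+(z-b)^2g$ with $g\in B_R$. Hence
$\xi(f)(b)=f'(b)\,\xi(z)(b)$, which is the first claim.

If $\rho_x(\sigma)<\omega$, then $N=1$ is admissible on $B_1$. A
relation $\sigma^n=1$ would give $\xi=0$, hence $\sigma z=z$ by
\eqref{eq:unit}. This contradicts Lemma~\ref{lem:disc}.
\end{proof}

\section{Deformation of equations with poles}

\begin{definition}
A \emph{differential equation with poles on $P$} is a vector bundle
$\Fs$ on $X$ with a connection
$\nabla:\Fs\to\Fs\otimes\Omega^1_X(P)$. Morphisms are horizontal
$\O_X$-linear maps. The equation is \emph{$\sigma$-compatible} if, for
each $x\in S$, it is trivial on $D_R\subseteq D(x)$ for some
$R>\rho_x(\sigma)$. It is \emph{$\Sigma$-compatible} if this holds for
all $\sigma\in\Sigma$.
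\end{definition}

\begin{proposition}\label{prop:deformation}
Let $\sigma\neq1$ belong to $\Sigma$, and let $\Fs$ be a
$\sigma$-compatible equation with poles on $P$. There is a unique
$\sigma$-module structure on $\Fs$ fixing the horizontal sections over
the above discs $D_R$. For this structure, $\sigma$ acts as the
identity on $\Fs_{|Z_\sigma-P}$. If $P=0$, the hypothesis of
Theorem~\ref{thm:pulita} holds and the two structures coincide.
\end{proposition}
\begin{proof}
Uniqueness follows from the identity principle. Let $X'=X-P$, and let
$S'\supseteq S$ be a weak triangulation of $X'$ whose skeleton is the
union of $\Gamma_S$ with the segments $]a,\tau(a)]$, for $a\in P$. We
check that Theorem~\ref{thm:pulita} applies to $(X',S')$. This can be
done over $\Omega$, which may be taken arbitrarily large.

\emph{Step 1: $\sigma$ is $S'$-infinitesimal.} Let $a\in P_\Omega$.
Identify the component of $X_\Omega-\Gamma_{S_\Omega}$ containing $a$
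with $\{|T|<1\}$, in such a way that $T(a)=0$. By
Theorem~\ref{thm:continuity}, the sup-norm $c$ of $\sigma T-T$ is the
radius of $\sigma$ at the boundary of this disc, so $c<1$. Since
$\sigma T-T$ vanishes at $a$, we get $|\sigma T-T|\leq c|T|$. The same
holds for $\sigma^{-1}$. Thus each disc $\{|T-b|<|b|\}$ is stable, and
all the new maximal discs are of this form.

\emph{Step 2: the inequality between radii holds on all of $X'$.} Let
$C$ be a component of $X_\Omega-S_\Omega$. It is a relatively compact
open disc or annulus, with a coordinate $T$. Put $\delta=\sigma T-T$,
and let $h$ be a polynomial defining the finite divisor
$P_\Omega\cap C$. Then $\delta/h$ is analytic and defines
$Z_\sigma-P$ on $C$. The bundle $\Fs$ has a basis $\e$ on $C$
\cite{Laz}. Write $\nabla_{d/dT}^n\e=G_n\e$, so that
$G_{n+1}=G_n'+G_nG_1$. The matrices $H_n=h^nG_n$ satisfy
\[
H_{n+1}=hH_n'-nh'H_n+H_nH_1,
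\]
so they are analytic on $C$. Hence $E_n:=\delta^nG_n/n!$ is analytic,
and it is divisible by $\delta/h$ for $n\geq1$.

Put $\theta(y)=\limsup_n|E_n|(y)^{1/n}$ for $y\in C$. For $y$ outside
$P_\Omega$, the radius of $D(y,\Fs)$ in the coordinate $T$ is the
minimum of $\liminf_n|G_n/n!|(y)^{-1/n}$ and of the radius of the
maximal disc. By Step 1, the inequality
$\R_{S'}(y,\sigma)<\R_{S',1}(y,\Fs)$ is therefore equivalent to
$\theta(y)<1$. The inequality holds on $S_\Omega$ by assumption, hence
near the ends of $C$ by Theorem~\ref{thm:continuity}. So $C$ is
exhausted by closed discs or annuli with $\theta<1$ on their Shilov
boundary. By the maximum principle, $\theta<1$ on all of $C$, and
$\sum_nE_n$ converges on $C$.

\emph{Step 3: extension across $P$.} Theorem~\ref{thm:pulita} now
gives a $\sigma$-module structure on $\Fs_{|X'}$. By Taylor's formula
it satisfies $\sigma\e=(\sum_nE_n)\e$ on $C-P_\Omega$. Its matrix in a
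local basis is thus bounded near each point of $P$, and so it extends
to $X$. The same argument for $\sigma^{-1}$ shows that the extension
is an isomorphism. Finally $\sum_nE_n\equiv\mathrm{Id}$ modulo
$\delta/h$.
\end{proof}

By the identity principle, these structures are compatible with
products in $\Sigma$, and horizontal maps are equivariant. We obtain a
functor $\Def_\Sigma$ from $\Sigma$-compatible equations with poles on
$P$ to $\Sigma$-modules. Its values satisfy (C1) and (C2). Note that
the proof of Proposition~\ref{prop:deformation} also applies to
$(U,S\cap U)$, for any elementary affinoid $U$.

\section{Confluence}

\subsection{The connection attached to a $\sigma$-module}

\begin{definition}
A $\sigma$-module is \emph{convergent at $x\in S$} if it has a basis
fixed by $\sigma$ on $D_R\subseteq D(x)$, for some $R>\rho_x(\sigma)$.
We call such a basis a \emph{Taylor basis}.
\end{definition}

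If $\sigma$ has infinite order, two Taylor bases at $x$ differ by a
constant matrix, by Lemma~\ref{lem:disc}.

\begin{proposition}\label{prop:connection}
Let $\sigma$ be $S$-infinitesimal of infinite order.
\begin{enumerate}
\item The supremum $\Per(\sigma)$ of the $Z_{\sigma^n}$, $n\geq1$, is
a divisor. On each elementary affinoid it equals $Z_{\sigma^N}$ for
all sufficiently divisible $N$.
\item A $\sigma$-module $\Ms$ which is convergent at all $x\in S$ has
a unique connection
$\nabla:\Ms\to\Ms\otimes\Omega^1_X(\Per(\sigma))$ for which all Taylor
bases are horizontal.
\item An $\O_X$-linear map between two such modules commutes with
$\sigma$ if and only if it is horizontal.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Ms$ be as in (2), of rank $r$; for (1) one can take $\Ms=\O_X$.
Let $U$ be elementary. For each $x\in S\cap U$, choose
$R_x>\rho_x(\sigma)$ and a Taylor basis $\y_x$ defined on a disc
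strictly larger than $D_{R_x}$. Taking coordinates in these bases
gives $\sigma$-equivariant maps
\begin{equation}\label{eq:embedding}
\O(U)\to\prod_{x\in S\cap U}B_{R_x},\qquad
\Ms(U)\to\prod_{x\in S\cap U}B_{R_x}^{\,r}.
\end{equation}

\emph{Step 1: these maps are closed embeddings.} A function
$f\in\O(U)$ has constant absolute value $|f(x)|$ on $D(x)$, and
$S\cap U$ contains the Shilov boundary. So the first map is isometric
for the spectral norm. This norm is equivalent to the Banach norm,
since $\O(U)$ is reduced \cite[2.1.4]{Ber}.

Next let $\e$ be an $r$-tuple in $\Ms(U)$ giving a basis of the fiber
$\Ms(x)=\Ms\otimes\mathscr{H}(x)$. It is a basis on $D(x)$. We have
$\e=Y\y_x$, where $Y$ and $Y^{-1}$ are bounded on $D_{R_x}$. So the
norm induced on $\Ms(U)$ is equivalent to
$\max_{x\in S\cap U}\|m(x)\|$, for any choice of norms on the fibers.
Since $\Ms(U)$ is a direct summand of a free module, this is
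equivalent to its Banach norm.

\emph{Step 2: the connection on $U$.} By Lemma~\ref{lem:disc} we have
$\|\sigma-1\|<1$ on the targets of \eqref{eq:embedding}. Let $N$ be
admissible for them. By Step 1, the operators $\log\sigma$ and
$u^{\pm1}$ of Lemma~\ref{lem:log} preserve $\O(U)$ and $\Ms(U)$.
Denote $\log\sigma$ by $\xi$ on $\O(U)$, and by $L$ on $\Ms(U)$. By
Lemma~\ref{lem:derivation}, $\xi$ is a bounded $K$-derivation, that
is, a vector field on $U$, and $L(fm)=\xi(f)m+fL(m)$. Since $u$ is
bijective, \eqref{eq:unit} gives
\begin{equation}\label{eq:images}
\xi(\O(U))=(\sigma^N-1)\O(U),\qquad L(\Ms(U))=(\sigma^N-1)\Ms(U).
\end{equation}
The first equality says that $\xi\neq0$ and that its divisor is
$Z_{\sigma^N}\cap U$. This also holds for all multiples of $N$. As
$Z_{\sigma^n}\leq Z_{\sigma^{nN}}$, we obtain (1).

Contraction with $\xi$ is now an isomorphism
\begin{equation}\label{eq:contraction}
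\iota_\xi:\Omega^1_U\xrightarrow{\ \sim\ }\O_U(-\Per(\sigma)).
\end{equation}
Hence there is a unique connection $\nabla$ on $\Ms_{|U}$, with poles
bounded by $\Per(\sigma)$, such that $\nabla_\xi=L$.

\emph{Step 3: gluing.} By Lemma~\ref{lem:derivation}, $\log\sigma$
acts on $B_{R_x}$ as a vector field. This vector field is the
pull-back of $\xi$, because the two agree on $\O(U)$, whose
differentials generate $\Omega^1_U$. With $\e=Y\y_x$ as above, we
therefore have $\nabla_\xi\e=L\e=\xi(Y)\y_x$. By the Leibniz rule
$\nabla_\xi\y_x=0$, so $\y_x$ is horizontal on $D_{R_x}$. It follows
that every Taylor basis at $x$ is horizontal.

By the identity principle, this property determines $\nabla$ on any
connected analytic domain containing $x$. Each component of an
intersection of members of $\mathcal{U}$ meets $S$. So the local
connections glue, which proves (2).

Both conditions in (3) mean that the matrix of the map in Taylor bases
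is constant, by Lemma~\ref{lem:disc} and the identity principle.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
Assume that $\Sigma$ contains an element $\sigma$ of infinite order.
\begin{enumerate}
\item The functor $\Def_\Sigma$ is an equivalence between
$\Sigma$-compatible equations with poles on $P$ and $\Sigma$-modules
satisfying {\rm(C1)} and {\rm(C2)}. Its inverse is given by
Proposition~\ref{prop:connection}. Given {\rm(C1)}, it is enough to
check {\rm(C2)} for the powers of $\sigma$.
\item If $\Ms$ is in the image and $\Ms'\subseteq\Ms$ is a sub-bundle
stable by $\sigma$, then $\Ms'$ is stable by $\Sigma$, and both $\Ms'$
and $\Ms/\Ms'$ are in the image.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Ms$ satisfy (C1), and (C2) for the powers of $\sigma$. Let
$\nabla$ be the connection of Proposition~\ref{prop:connection}. On an
elementary $U$, condition (C2) for $\sigma^N$ and \eqref{eq:images}
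show that $L$ takes its values in $\Ms(P-\Per(\sigma))(U)$. By
\eqref{eq:contraction}, the poles of $\nabla$ are bounded by $P$.

Let $\gamma\in\Sigma$ and $x\in S$. By (C1) there is a basis fixed by
both $\sigma$ and $\gamma$, on a disc $D_R$ stable by both. It is a
Taylor basis for $\sigma$, so it is horizontal. Hence $(\Ms,\nabla)$
is $\gamma$-compatible. The given action of $\gamma$ and the action
obtained by deformation both fix this basis. They coincide by the
identity principle, and so $\Ms=\Def_\Sigma(\Ms,\nabla)$.

Conversely, if $\Ms=\Def_\Sigma(\Fs)$, then the uniqueness in
Proposition~\ref{prop:connection} shows that $\nabla$ is the
connection of $\Fs$. Full faithfulness then follows from
Proposition~\ref{prop:connection}(3). This proves (1).

In (2), the submodule $\Ms'(U)$ is closed and stable by $\sigma$,
hence stable by $L$. As $\Ms/\Ms'$ has no torsion, $\nabla$ maps
$\Ms'$ into $\Ms'\otimes\Omega^1_X(P)$. Sub-objects and quotients of a
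trivial connection on a disc are trivial. So $\Ms'$ and $\Ms/\Ms'$ are
$\Sigma$-compatible, and we conclude by functoriality of
$\Def_\Sigma$.
\end{proof}

\begin{corollary}
Let $P=0$, and assume that $\Sigma$ is not torsion. A $\Sigma$-module
is a deformation if and only if, for each $x\in X$ and each finite
subset of $\Sigma$, it has a basis fixed by that subset on some stable
open disc $D$ with $t_x\in D\subseteq D(x,S)$.
\end{corollary}
\begin{proof}
The condition is necessary by Proposition~\ref{prop:deformation} and
Theorem~\ref{thm:pulita}. It gives (C1) for $x\in S$, and it gives
(C2) for $x\in Z_\sigma$.
\end{proof}

\begin{example}\label{ex:unipotent}
Let $\sigma$ have infinite order, and let $\Ms$ have a basis $e_0,e$
with $\sigma e_0=e_0$ and $\sigma e=e+e_0$. The vector field $\xi$ has
no zero on $D(x)$, so there is $\ell\in\O(D(x))$ with $\xi(\ell)=1$.
Since $\xi$ commutes with $\sigma$, the function $\sigma\ell-\ell$ is
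constant. It equals $1$, because $\sigma^N\ell=e^{N\xi}\ell=\ell+N$.
So $e_0,\,e-\ell e_0$ is a Taylor basis, and (C1) holds. On the other
hand $\sigma^ne=e+ne_0$. Hence (C2) holds for $P=0$ if and only if
$\Per(\sigma)=0$.
\end{example}

\section{The radius of convergence of a $\sigma$-module}
\label{sec:radius}

Let $\sigma$ be $S$-infinitesimal of infinite order, let $x\in S$, and
put $\rho=\rho_x(\sigma)$. Let $\Ms$ be a $\sigma$-module with a basis
$\e$ near $x$, and write $\sigma^n\e=A_n\e$.

\subsection{Newton series}
The numbers $z_i=z(\sigma^i(t_x))$ are distinct, and $|z_i|\leq\rho$.
Put
\[
\Delta_n=\sum_{i=0}^n
\frac{A_i(t_x)}{\prod_{j\leq n,\,j\neq i}(z_i-z_j)},\qquad
\R(x,\Ms)=\min\bigl(1,\liminf_n|\Delta_n|^{-1/n}\bigr).
\]

\begin{theorem}\label{thm:newton}
The module $\Ms$ is convergent at $x$ if and only if $\R(x,\Ms)>\rho$.
In this case $\R(x,\Ms)$ is the radius of the largest disc $D_R$
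carrying a Taylor basis.
\end{theorem}
\begin{proof}
Let $\pi_n=\prod_{i<n}(z-z_i)$, and let $R\geq\rho$. After rescaling
$R$ to $1$, the $\pi_n$ become monic polynomials of degree $n$ with
integral coefficients. So they form an orthogonal basis of the
functions on $\{|z|\leq R\}$, with $\|\pi_n\|=R^n$. Thus, for
$R>\rho$, the elements of $\O(D_R)$ are the series $\sum b_n\pi_n$
with $\liminf|b_n|^{-1/n}\geq R$. By Newton's interpolation formula,
$b_n$ is the divided difference of the values at $z_0,\ldots,z_n$.

Let $\y$ be a Taylor basis on $D_R$, and write $\e=Y\y$. We can assume
$Y(0)=\mathrm{Id}$. Then $\sigma^nY=A_nY$, so $Y(z_n)=A_n(t_x)$. Hence
$Y=\sum\Delta_n\pi_n$, and $\R(x,\Ms)\geq R$.

Conversely, assume $R:=\R(x,\Ms)>\rho$. Then $Y=\sum\Delta_n\pi_n$
converges on $D_R$, and $Y(z_n)=A_n(t_x)$. Since
$A_{n+1}=\sigma^n(A_1)A_n$, the matrix $\sigma Y-A_1Y$ vanishes at
every $z_n$. It is zero by Lemma~\ref{lem:disc}(3). The set of zeros
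of $\det Y$ is then stable by $\sigma$, while $\det Y(0)=1$. By the
same lemma, this set is empty. So $Y^{-1}\e$ is a Taylor basis on
$D_R$.
\end{proof}

For $\sigma(T)=qT+h$, the series $\sum\Delta_n\pi_n$ is the twisted
Taylor series of \cite[\S6.3]{Pul17}. In that case
$\Per(\sigma)=Z_\sigma$, so (C2) is empty on a domain avoiding the
fixed point. We recover the confluence criterion given there.

\begin{remark}
Let $\Ms$ be a $\Sigma$-module satisfying (C2), where
$\sigma\in\Sigma$, and write $\gamma\e=A_\gamma\e$. Then (C1) holds if
and only if $\R(x,\Ms)>\rho_x(\gamma)$ and
$Y(\gamma(t_x))=A_\gamma(t_x)$, for all $x\in S$ and
$\gamma\in\Sigma$. Indeed, the first condition says that the
connection attached to $\sigma$ exists and is $\Sigma$-compatible. The
second says that the two actions of $\gamma$ have the same matrix at
$t_x$, so that they coincide by the identity principle.
\end{remark}

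\subsection{Automorphisms of small radius}
Since $\sigma$ fixes $x$, it acts on the fiber $\Ms(x)$ as a bounded
$K$-linear operator.

\begin{theorem}\label{thm:spectral}
Assume $\rho<\omega$. Then $\Ms$ is convergent at $x$ if and only if
the spectral radius of $\sigma-1$ on $\Ms(x)$ is less than $\omega$.
\end{theorem}
\begin{proof}
Following \cite{Poo}, put $\phi(s)=\sum_{n\geq1}c_n\binom{s}{n}$,
where $c_n=((\sigma-1)^nz)(t_x)$. We have $|c_1|=\rho$, and
$|c_n|\leq\rho^n$ by Lemma~\ref{lem:disc}. For
$1\leq\lambda<\omega/\rho$, the $n$-th term has norm at most
$\rho\lambda(\rho\lambda/\omega)^{n-1}$ on $\{|s|\leq\lambda\}$. The
first term dominates, so $\phi$ maps this disc isomorphically onto
$\{|z|\leq\rho\lambda\}$. As $\phi(n)=z_n$ for $n\in\mathbb{N}$, we
have $\phi(s+1)=\sigma(\phi(s))$ identically. Thus $s$ is a coordinate
on $D_\omega$, with $|s|=|z|/\rho$ and $\sigma s=s+1$.

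In this coordinate the nodes are $0,1,2,\ldots$, and the $n$-th
divided difference is
\[
\frac1{n!}\sum_{i=0}^n(-1)^{n-i}\binom niA_i(t_x).
\]
This is the matrix of $(\sigma-1)^n\e/n!$ at $t_x$. If the spectral
radius is less than $\omega$, these matrices decrease geometrically.
The proof of Theorem~\ref{thm:newton} then gives a Taylor basis on a
disc $\{|s|<\lambda\}$ with $\lambda>1$.

Conversely, assume that $\Ms$ is convergent at $x$. As in Step 1 of
Proposition~\ref{prop:connection}, the Banach space $\Ms(x)$ embeds
equivariantly as a closed subspace of $B_R^{\,r}$, for some
$\rho<R\leq\omega$. The operator $(\sigma-1)^n/n!$ sends $s^k$ to a
polynomial of $\mathbb{Z}[s]$ of degree at most $k-n$. So its norm on
$B_R$ is at most $(\rho/R)^n$, and the spectral radius of $\sigma-1$
is at most $\omega\rho/R<\omega$.
\end{proof}

The hypothesis on the radius in the next statement is automatic in
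residual characteristic $0$.

\begin{corollary}\label{cor:small}
Let $\sigma\neq1$ be $S$-infinitesimal, with $\R_S(x,\sigma)<\omega$
for all $x\in S$. Then deformation is an equivalence between
$\sigma$-compatible equations with poles on $Z_\sigma$ and the
$\sigma$-modules on whose fibers at the points of $S$ the spectral
radius of $\sigma-1$ is less than $\omega$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:derivation}, $\sigma$ has infinite order. In the
proof of Proposition~\ref{prop:connection} for $\Ms=\O_X$, we can take
$R_x$ close to $1$ and $N=1$. So $\Per(\sigma)=Z_\sigma$, and (C2) is
empty for $P=Z_\sigma$. Now apply Theorems~\ref{thm:main} and
\ref{thm:spectral}.
\end{proof}

\section{Cohomology}

Let $\sigma\in\Sigma$ have infinite order, and let $\Fs$ be a
$\sigma$-compatible equation with poles on $P$. Denote by
$H^*_{\rm dR}(\Fs)$ the hypercohomology of
$\Fs\to\Fs\otimes\Omega^1_X(P)$. Denote by $H^*_\sigma(\Fs)$ the
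cohomology of the total complex of
$\sigma-1:R\Gamma(X,\Fs)\to R\Gamma(X,\Fs)$. By Tate's acyclicity
theorem, both are computed by the \v{C}ech complexes of $\mathcal{U}$.
Let $W=\Per(\sigma)-P$ and the spaces $Q_O$ be as in the introduction.

\begin{theorem}\label{thm:cohomology}
There are natural maps $H^i_{\rm dR}(\Fs)\to H^i_\sigma(\Fs)$. They
are isomorphisms for $i\neq1,2$, and they fit in an exact sequence
\[
0\to H^1_{\rm dR}(\Fs)\to H^1_\sigma(\Fs)\to\prod_OQ_O
\to H^2_{\rm dR}(\Fs)\to H^2_\sigma(\Fs)\to0 .
\]
In particular they are all isomorphisms if $P=\Per(\sigma)$, as in
Corollary~\ref{cor:small}. If $P=0$, then
$\dim_KQ_O\geq\mathrm{rank}(\Fs)$ for every periodic orbit $O$.
\end{theorem}
\begin{proof}
Let $U$ be elementary. We keep the notations $\y_x,R_x,N,\xi,u$ of the
proof of Proposition~\ref{prop:connection}.

\emph{Step 1: integration from a point to its image.} Let
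$\eta\in(\Fs\otimes\Omega^1_X(P))(U)$. Extend $\nabla$ to
$\Fs_{|U}\oplus\O_Ue$ by $\nabla e=\eta$. On the open disc where
$\y_x$ is defined, we can write $\eta=\nabla g$, and then $e-g$ is
horizontal. So the extension is $\sigma$-compatible, and
Proposition~\ref{prop:deformation} lets $\sigma$ act on it. Put
$I(\eta)=(\sigma-1)e$. On the disc we have
\[
I(\eta)=(\sigma-1)g .
\]
By the identity principle, $I$ is a $K$-linear map with values in
$\Fs(U)$. For the same reason it commutes with restriction to
elementary sub-affinoids, and $I\circ\nabla=\sigma-1$.

\emph{Step 2: the kernel and the cokernel of $I$.} Put
$\Phi=1+\sigma+\cdots+\sigma^{N-1}$. The coordinates of $g$ are
bounded on $D_{R_x}$, so \eqref{eq:unit} gives
\[
\Phi I(\eta)=(\sigma^N-1)g=u(\nabla_\xi g)=u(\iota_\xi\eta).
\]
By \eqref{eq:contraction}, $\iota_\xi$ is a bijection onto
$\Fs(-W)(U)$. This submodule is closed and stable by $\sigma$, hence
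by $u^{\pm1}$. So $\Phi I$ is a bijection onto $\Fs(-W)(U)$.

Moreover $\Phi$ is injective on $\Fs(U)$. Indeed $\Phi m=0$ implies
$\sigma^Nm=m$. Then $m$ has constant coordinates in $\y_x$ by
Lemma~\ref{lem:disc}, so $\sigma m=m$ and $Nm=\Phi m=0$.

Therefore $I$ is injective, with image $\Phi^{-1}(\Fs(-W)(U))$. On
$V=\Fs(U)/\Fs(-W)(U)$ we have $\sigma^N=1$ by (C2). So the kernel of
$\Phi$ on $V$ is $(\sigma-1)V$, and
\[
\mathrm{Coker}(I)=V/(\sigma-1)V=\bigoplus_{O\subset U}Q_O .
\]

\emph{Step 3: globalization.} The pair $(\mathrm{Id},I)$ embeds the
\v{C}ech--de Rham complex in the complex computing $H^*_\sigma$. The
quotient is the \v{C}ech complex of
$U\mapsto\bigoplus_{O\subset U}Q_O$, shifted by one. Each orbit is
either contained in a given member of $\mathcal{U}$ or disjoint from
it. So this \v{C}ech complex is the product, over all $O$, of the
cochain complexes of a simplex with coefficients in $Q_O$. Its
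cohomology is $\prod_OQ_O$, in degree $0$. This gives the exact
sequence.

If $P=0$, each geometric orbit lies in a stable disc on which $\Fs$
has a basis fixed by $\sigma$. This basis gives $\mathrm{rank}(\Fs)$
independent invariant sections of $\Fs_{|W}$ supported on that orbit.
In finite dimension, the kernel and the cokernel of $\sigma-1$ have
the same dimension, whence the last claim.
\end{proof}

\section{Torsion groups}

We now show that the hypothesis of Theorem~\ref{thm:main} cannot be
weakened. Fix $x\in S$, and write $\rho=\rho_x$.

\begin{lemma}\label{lem:torsion}
If $\Sigma$ is torsion, then
$\Sigma_c=\{\sigma\in\Sigma\mid\rho(\sigma)\leq c\}$ is a finite
subgroup for every $c<1$. In particular, finitely generated subgroups
of $\Sigma$ are finite.
\end{lemma}
\begin{proof}
The group acts by isometries on $B_1$, and
$\rho(\sigma)=\|\sigma-1\|$. So $\Sigma_c$ is a subgroup, and
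$\rho([\sigma,\gamma])\leq\rho(\sigma)\rho(\gamma)$. By
Lemma~\ref{lem:derivation}, all $\sigma\neq1$ satisfy
$\rho(\sigma)\geq\omega$. Hence $\Sigma_c$ is nilpotent. A nilpotent
torsion group is locally finite, so it is enough to bound the order
$n$ of a finite subgroup $H\subseteq\Sigma_c$.

Let $f=\prod_{\sigma\in H}\sigma z$. We have $\|f-z^n\|\leq c$ in
$B_1$. For any $\Omega$-point $b$ of $D(x)$, the function $f-f(b)$
thus has exactly $n$ zeros, counted with multiplicity. These are the
$n$ distinct points of $Hb$, so $f'(b)\neq0$. Hence $|f'|$ is
constant, and
\[
|n|\leq\|f'\|=|f'(0)|=\prod_{\sigma\in H-\{1\}}\rho(\sigma)
\leq c^{\,n-1}.
\]
Since $|n|^{1/n}\to1$, this bounds $n$.
\end{proof}

\begin{theorem}\label{thm:torsion}
Assume that $\Sigma$ is torsion, and that there is $f\in\O(X)$ with
$df\neq0$. Then either $\Def_\Sigma$ is not full, or some rank two
module satisfying {\rm(C1)} and {\rm(C2)} is not in its essential
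image. If $\Sigma$ is finite, then $\Def_\Sigma$ is not full.
\end{theorem}
\begin{proof}
Assume that $\Def_\Sigma$ is full. Then every function fixed by
$\Sigma$ has zero differential. For $c<1$, at least one elementary
symmetric function of $(\sigma f)_{\sigma\in\Sigma_c}$ has non zero
differential, since otherwise $f$ would take finitely many values on
$D(x)$. That function is fixed by $\Sigma_c$ but not by $\Sigma$. So
$\Sigma$ is infinite. In particular $\omega<1$ by
Lemma~\ref{lem:derivation}, and $|K|$ is unbounded.

We can therefore choose a sequence $c_n$ increasing to $1$, functions
$f_n\in\O(X)$ fixed by $\Sigma_{c_n}$, and elements
$\sigma_n\in\Sigma_{c_{n+1}}$ with $\sigma_nf_n\neq f_n$. Given
$\lambda_n\in K$, put
\[
b_\sigma=\sum_n\lambda_n(\sigma f_n-f_n).
\]
This sum is finite for each $\sigma$, and $b_{\sigma_n}$ only involves
$\lambda_1,\ldots,\lambda_n$. Let $\psi(c)=\sup_{k\geq1}c^k/|k|$,
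which is finite for $c<1$. Since $\sigma_nf_n-f_n$ does not vanish at
$x$, we can choose the $\lambda_n$ inductively so that
\begin{equation}\label{eq:growth}
|b_{\sigma_n}(x)|>n\,\psi(c_{n+1})\qquad\text{for all }n.
\end{equation}

Let $\Ms$ have a basis $e_0,e$ with $\sigma e_0=e_0$ and
$\sigma e=e+b_\sigma e_0$. The global basis
$e_0,\ e-\sum_{n<m}\lambda_nf_ne_0$ is fixed by $\Sigma_{c_m}$. So
$\Ms$ is a $\Sigma$-module satisfying (C1) and (C2).

Suppose that $\Ms$ is the deformation of a connection $\nabla$. By
fullness, the maps in $0\to\O_Xe_0\to\Ms\to\O_X\to0$ are horizontal.
So $\nabla e_0=0$ and $\nabla e=e_0\otimes\eta$ for some form $\eta$.
On $D(x)$ write $\eta=a\,dz$. By the identity principle, $a$ is zero
or has no zero, so it is bounded. Let $g$ be the primitive of $a$ with
$g(0)=0$. The section $e-ge_0$ is horizontal, hence fixed by $\Sigma$.
Thus $b_\sigma=\sigma g-g$, and
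\[
|b_\sigma(x)|=|g(\sigma(t_x))|\leq\|a\|\,\psi(\rho(\sigma)).
\]
This contradicts \eqref{eq:growth} for large $n$.
\end{proof}

\begin{corollary}
If $\Sigma$ is finitely generated and $X$ carries a function $f$ with
$df\neq0$, then $\Def_\Sigma$ is fully faithful if and only if
$\Sigma$ is infinite.\qed
\end{corollary}

\begin{remark}
For an infinite torsion group, full faithfulness alone can hold or
fail, and we do not describe the image. Let
$\mu_{p^\infty}\subset K$ act by multiplication, and let $P=0$. On the
closed unit disc the action is non degenerate at the origin, so the
functor is full by \cite[\S4.4]{Pul17}. On an annulus it is not full,
since the non trivial equation with solutions $1$ and $\log T$ has
trivial deformation.
\end{remark}

\end{document}
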